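# The ribbon representations of affine Hecke algebras which remain irreducible in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every skew Young diagram labels an irreducible representation of the generic affine Hecke algebra of type $A$. For diagrams containing no $2\times2$ square, we determine when this representation remains irreducible in quantum characteristic $e\geqslant3$, over a field of any characteristic. The criterion compares the diagram with its own translates. It extends Peel's theorem from hooks to all ribbons and all products of ribbons. The proof uses restriction functors on both rims of the diagram, together with the classification of irreducible Specht modules.

## 1. Introduction

A first step towards the decomposition numbers of an algebra is to find the irreducible representations which do not decompose at all. For symmetric groups and their Hecke algebras in quantum characteristic $e\geqslant3$, this was done by James, Mathas, Lyle and Fayers [JM, L1, L2, F1, F2]. Fayers then treated the alternating groups [F3].

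Here we consider the affine Hecke algebra. Its generic irreducible representations include a module $S^\theta$ for every skew shape $\theta$ [R], and these modules govern the restriction of Specht modules to Young subgroups. We decide when $S^\theta$ remains irreducible for every *thin* shape, meaning a disjoint union of ribbons. Shapes containing a $2\times2$ square are not classified here, so the result falls short of a classification for all skew shapes.

Several thin cases were known.

- Hooks were treated by Peel [P].
- A row together with a column was treated by Sutton [Su].
- Two rows with the same initial residue and sizes divisible by $e$ were treated by Muth, Speyer and Sutton [MSS].
- For generic parameter, the irreducibility of products is decided by Lapid and Mínguez [LM2].

Single ribbons correspond to the elliptic principal series of $p$-adic $\mathrm{GL}_n$, whose reductions were studied by Dat [D] in the case $e=n$.

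We encode a ribbon as a sequence of signs with a zero at each end, and say that two ribbons *cross* if the difference of their sequences changes sign. Theorem 3.1 says that, apart from one explicit family, $S^\theta$ is irreducible exactly when no two ends meet modulo $e$ and every crossing is caused by a single long row or column. The characteristic $p$ matters only for the exceptional family.

As in [L1, F1, F3], we apply restriction functors to a minimal counterexample. For a skew shape we may remove nodes from either rim. Combining the two kinds of removal gives an operation on thin shapes, the *flip*, which preserves composition length. It is a combinatorial form of Saito's reflection [Sa], and is analogous to Scopes's exchange of runners [Sc]. The exceptional family is handled on the abacus; the appearance of Schur functions there is an instance of the imaginary Schur–Weyl duality of Kleshchev and Muth [KM].

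## 2. Representation theory of the affine Hecke algebra

Let $\mathbb F$ be algebraically closed of characteristic $p\geqslant0$. Let $\mathcal H_n$ be either the affine Hecke algebra of $\mathrm{GL}_n$ with parameter $q\in\mathbb F$ of finite order $e\geqslant3$, or the degenerate affine Hecke algebra, with $e=p\geqslant3$. Modules are finite-dimensional, and the eigenvalues of the polynomial generators are powers of $q$ (integers, in the degenerate case). All congruences are modulo $e$.

### 2.1 Characters

The formal character $\operatorname{ch}M$ is a sum of words in the alphabet $\mathbb Z/e\mathbb Z$, and it determines the composition factors of $M$. The induction product $M\circ N$ is exact in each variable, and its character is the shuffle product of $\operatorname{ch}M$ and $\operatorname{ch}N$. Reversing all words permutes the irreducible characters, as does any substitution $i\mapsto k\pm i$.

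Suppose every word of $M$ contains the letter $i$ exactly $n_i$ times, for each $i$. Let $\epsilon_i(M)$ be the largest $r$ such that some word of $M$ ends in $i^r$, and define $\epsilon_i^*(M)$ similarly using beginnings of words. Put
$$w_i(M)=2n_i-n_{i-1}-n_{i+1},\qquad d_i(M)=\epsilon_i(M)+\epsilon_i^*(M)-w_i(M).$$

The following results are proved for quiver Hecke algebras, and apply to $\mathcal H_n$ by [BK].

**Theorem 2.1.** *Let $L$ be irreducible.*

1. [KL, §3.2] *Let $r=\epsilon_i(L)$. Take the words of $L$ ending in $i^r$, delete this ending, and divide by $r!$. The result is an irreducible character. The same holds for $\epsilon_i^*$ and beginnings.*
2. [LV, §6] *We have $d_i(L)\geqslant0$. Equality holds if and only if $L\circ L(i)$ is irreducible, where $L(i)$ is the module with character $i$.*
3. [KKKO, §3] *Suppose that $L\circ L$, $M_1\circ\dots\circ M_r$ and every $L\circ M_k$ are irreducible. Then so is $L\circ M_1\circ\dots\circ M_r$.*

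For (3), the cited result says that if $L\circ L$ and $M$ are irreducible and $L\circ M\cong M\circ L$, then $L\circ M$ is irreducible. One applies it to $M=M_1\circ\dots\circ M_r$.

### 2.2 Skew shapes

The *content* of a node $(r,c)$ is $c-r$, and its *residue* is its content modulo $e$. We allow all contents in a skew shape $\theta$ to be shifted by a fixed integer. We write $S^\theta$ for a reduction to $\mathcal H_n$ of the generic module labelled by $\theta$; see also [Mu]. All we need is that
$$\operatorname{ch}S^\theta=\sum_T(\text{residue sequence of }T),$$
summed over standard $\theta$-tableaux $T$.

This character is the product of the characters of the components of $\theta$. It is unchanged if the contents of one component are shifted by a multiple of $e$, so we regard $\theta$ as a multiset of components up to such shifts. If $S^\theta$ is irreducible, then so is the module for any subcollection of its components. We write $w_i(\theta)$ and $d_i(\theta)$ for the invariants of $S^\theta$.

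### 2.3 JM-partitions

Put $\nu(h)=0$ if $e\nmid h$, and $\nu(h)=1+\nu_p(h/e)$ otherwise. Here $\nu_p$ is the $p$-adic valuation, taken to be zero if $p=0$. Label each node of a partition $\lambda$ by the value of $\nu$ on its hook length. Then $\lambda$ is a *JM-partition* if, for every node with non-zero label, the labels are constant on its row or constant on its column.

**Theorem 2.2** [JM, F2, L2]. *The module $S^\lambda$ is irreducible if and only if $\lambda$ is a JM-partition.*

In particular, a hook whose size is not divisible by $e$ gives an irreducible module.

## 3. Ribbons and the main result

### 3.1 Crossings

A ribbon has one node of each content $a+1,\dots,b$, for some $a<b$. We name its nodes by their contents, and encode it by a function $u$ on the *positions* $a,\dots,b$. We set $u(a)=u(b)=0$, and for $a<x<b$ we set
$$u(x)=\begin{cases}-1&\text{if node }x+1\text{ is to the right of node }x,\\ \phantom{-}1&\text{if node }x+1\text{ is above node }x.\end{cases}$$
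The nodes $a+1$ and $b$ are the *first* and *last* nodes, or *end nodes*. The others are *interior*. A *run* is a row or column of a ribbon with at least two nodes, and it is *long* if it has more than $e$ nodes.

Two ribbons $u,v$ *touch* if the last position of one is the first position of the other. A *crossing* of $u$ and $v$ is a pair $x<y$ of common positions such that $u-v$ has non-zero values of opposite signs at $x$ and $y$, and vanishes between them.

For components of a thin shape, we always allow $v$ to be replaced by a *translate* $x\mapsto v(x+m)$ with $m\in e\mathbb Z$. We also compare a component $u$ with its own translates, taking $m>0$. Thus $u$ touches itself exactly when its size is divisible by $e$. A self-crossing $(x,y)$ with shift $m$ is *straight* if $u$ is constant strictly between $x$ and $y+m$.

A ribbon is a *horizontal staircase* if all its row sizes are divisible by $e$, and a *vertical staircase* if all its column sizes are. Its *runner* is the common residue of its two end positions. A staircase with $r$ such rows or columns is *admissible* if both of the following hold:

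- their sizes, read in one of the two directions, are $e,\dots,e,ke$ for some $k\geqslant1$;
- either $r=1$, or $p$ does not divide $(r-1)!\,(k+r-1)$.

The second condition is automatic when $p=0$.

> **Theorem 3.1.** *Suppose $e\geqslant3$ and $\theta$ is a skew shape containing no $2\times2$ square. Then $S^\theta$ is irreducible if and only if both of the following hold.*
>
> 1. *No two distinct components of $\theta$ touch or cross.*
> 2. *Each component either is an admissible staircase, or has size not divisible by $e$ and only straight self-crossings.*

**Example.** Take $\theta=(l,l,1)/(l-1)$ with $l\geqslant2$, so that $u=(0,1,-1,\dots,-1,1,0)$. A shift $m<l$ gives a single crossing, which is straight. The shifts $m=l$ and $m=l+1$ give crossings which are not straight, and $m=l+2$ gives a touch. So $S^\theta$ is irreducible exactly when $e$ divides none of $l,l+1,l+2$.

A *fault* of $\theta$ is either

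- a touch or crossing between distinct components, or
- a self-touch or non-straight self-crossing of a component which is not a staircase.

Call $\theta$ *good* if it has no faults and all its staircase components are admissible. The theorem says that $S^\theta$ is irreducible exactly when $\theta$ is good.

### 3.2 Peaks and valleys

The *type* of node $c$ in a ribbon $u$ is $(u(c-1),u(c))$. The node is a *peak* if $u(c-1)\leqslant0\leqslant u(c)$, and a *valley* if $u(c-1)\geqslant0\geqslant u(c)$. These are the nodes which can hold the largest and smallest entry, respectively, of a standard tableau.

A *corner* is a peak or a valley. Every end node is a corner, and the nodes which are not corners have type $(1,1)$ or $(-1,-1)$. We write $i$-peak for a peak of residue $i$, and so on.

We shall often use two symmetries.

- The map $u\mapsto-u$ exchanges peaks with valleys, and rows with columns.
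- The map $u(x)\mapsto-u(-x)$ preserves peaks and valleys. It exchanges first nodes with last nodes, and rows with columns.

Both preserve faults, goodness and composition length. In particular, any chosen end node may be assumed to be a last node and a peak.

An *$i$-vacant end* is a first position congruent to $i$, or a last position congruent to $i-1$. For a ribbon with positions $a,\dots,b$,
$$w_i(u)=[a+1\equiv i]+[b\equiv i]-[a\equiv i]-[b+1\equiv i],\tag{3.1}$$
where a bracket is $1$ or $0$ according as its condition holds or fails. Hence, for thin $\theta$,
$$d_i(\theta)=\#\{\text{interior }i\text{-corners}\}+\#\{i\text{-vacant ends}\}.\tag{3.2}$$

A *clash* is a peak and a valley of the same residue which are not both first nodes and not both last nodes. Call a component *horizontal* if it has a long row or is a horizontal staircase, and define *vertical* similarly.

**Lemma 3.2.** *Let $\theta$ be thin.*

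1. *The straight self-crossings of a component with shift $m$ correspond bijectively to its runs with more than $m$ nodes.*
2. *Aligning the two nodes of a clash at content $c$ gives a crossing $(c-1,c)$. This is a fault unless the nodes are the two ends of one run.*
3. *Two distinct long rows give a crossing which is not a straight self-crossing.*
4. *Two distinct horizontal components touch or cross.*

*Proof.* (1) A run bounded by positions $x$ and $x'$, with $x'-x>m$, gives the straight crossing $(x,x'-m)$. Every straight crossing arises in this way.

(2) The first assertion follows from the types of the two nodes. The crossing is straight exactly when the nodes are the ends of one run. A staircase contains no clash, since its peaks and valleys have different residues.

(3) Let the rows be bounded by $x<x'$ and $y<y'$. Translate so that $x'-e\leqslant y<x'$. Then $x<y<x'<y'$, and $(y,x')$ is a crossing involving nodes of two different rows.

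(4) Suppose $u,v$ are horizontal and do not touch. By (3), we may assume that $v$ is a staircase, with runner $\rho$ say, all of whose rows have size $e$. Choose a longest row of $u$, bounded by $x<x'$.

If $x\not\equiv\rho$, translate $v$ so that its last position $y$ satisfies $x<y<x+e$. Then $(x,y)$ is a crossing.

If $x\equiv\rho$, the absence of a touch shows that $u(x)=1$ and that $u$ is not a horizontal staircase. So the chosen row is long. Translating $v$ to start at $x$ gives the crossing $(x,x+e)$. ∎

It follows that a good shape has at most one long row and at most one horizontal component. The same holds for long columns and vertical components.

## 4. Restriction functors

### 4.1 Removing nodes

For any skew shape $\Theta$, let $E_i\Theta$ be obtained by removing all $i$-nodes which can hold the largest entry of a standard tableau. Define $E_i^*\Theta$ using the smallest entry. For a thin shape, these operations remove the $i$-peaks and the $i$-valleys respectively.

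**Lemma 4.1.** *If $S^\Theta$ is irreducible, then so are $S^{E_i\Theta}$ and $S^{E_i^*\Theta}$. If $d_i(\Theta)=0$, then all three modules have the same composition length.*

*Proof.* The number of nodes removed by $E_i$ is $\epsilon_i(S^\Theta)$, and the operation in Theorem 2.1(1) takes $\operatorname{ch}S^\Theta$ to $\operatorname{ch}S^{E_i\Theta}$. So the length of $S^{E_i\Theta}$ is the number of composition factors $L$ of $S^\Theta$ with $\epsilon_i(L)=\epsilon_i(S^\Theta)$. The same holds for $E_i^*$. This proves the first statement.

Every composition factor has $\epsilon_i(L)\leqslant\epsilon_i(S^\Theta)$ and $\epsilon_i^*(L)\leqslant\epsilon_i^*(S^\Theta)$. If $d_i(\Theta)=0$, then $d_i(L)\geqslant0$ forces equality in both. ∎

**Lemma 4.2.** *Suppose $\theta$ is thin with no $i$-vacant end, and $(x,y)$ is a crossing of translates $u,v$ of components of $\theta$. Suppose no node $c\equiv i$ with $x<c\leqslant y$ is a corner of both $u$ and $v$ and a peak of at least one.*

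*Then in $E_i\theta$ a piece of $u$ crosses a piece of $v$. If this new crossing is a straight self-crossing, then so is $(x,y)$. The same statements hold for valleys and $E_i^*$.*

*Proof.* For $x+1<c<y$, node $c$ has the same type in $u$ and $v$, so it is not removed. We consider the left end of the crossing, the right end being symmetric. Assume $u(x)<v(x)$.

Suppose $x\equiv i$. Then $x$ is not an end position of either ribbon, so $u(x)=-1$ and $v(x)=1$. Removal can only change $v(x)$ to $0$, which keeps the sign of $u(x)-v(x)$.

Now suppose node $x+1$ is removed from one ribbon. In the other it has type $(1,1)$ or $(-1,-1)$, which excludes $y=x+1$. Hence $u(x+1)=v(x+1)=1$, and the peak belongs to $u$. After removal, a piece of $u$ begins at $x+1$ with value $0<v(x+1)$. So $x+1$ can replace $x$. If $y$ is also replaced by $y-1$, then $y\equiv x+1$, so $x+1<y-1$ still holds.

For a self-crossing with shift $m$, the original function satisfies $u(z)=u(z+m)$ for $x<z<y$. So it is constant between $x$ and $y+m$ whenever the new crossing is straight. ∎

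**Lemma 4.3.** *Suppose $\theta$ is good, has no single-node component, and satisfies $d_i(\theta)=0$. Then $E_i\theta$ and $E_i^*\theta$ are good.*

We call either operation in this situation a *trim*. By Lemma 4.1, trims preserve composition length.

*Proof.* By (3.2), all $i$-corners are end nodes and there is no $i$-vacant end. A staircase with an end node of residue $i$ has an $i$-vacant end, so staircases are unaffected. A component which is a single run with both ends of residue $i$ becomes an admissible staircase.

By symmetry it is enough to examine the removal of a last node $c$ of $u$, of type $(-1,0)$. Let $v$ be a ribbon being compared with $u$. If $v$ contains either of the positions $c-1,c$, then it contains both. There are three possibilities.

- The type of $c$ in $v$ is $(1,1)$, $(-1,-1)$, $(1,0)$ or $(-1,0)$. The last two signs of $u-v$ are then $(-,-)$, $(0,+)$, $(-,0)$ or $(0,0)$, and they are replaced by $-$, $+$, $-$ or $0$ respectively. The number of crossings is unchanged.
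- The type is $(0,1)$. There is no crossing before the removal, and there are no common positions afterwards.
- The type is $(0,-1)$. This is a clash, so $u$ is a single row and $v$ is a translate of it. We dealt with this case above.

Apart from the last case, no touch is created. Also, the shortened run does not have size congruent to $1$, since otherwise its other end would be an $i$-corner and hence an end node. By Lemma 3.2(1), the number of straight crossings is unchanged. So no fault appears. ∎

### 4.2 Flips

Suppose the thin shape $\theta$ has no $i$-valley. Its *flip at $i$* is the thin shape $\theta'$ obtained by making the following changes simultaneously:

- each interior $i$-peak is changed into a valley;
- each $i$-peak which is an end node is deleted;
- a new $i$-valley is attached at each $i$-vacant end.

By (3.1), the size of each component $u$ decreases by $w_i(u)$. Exchanging the roles of peaks and valleys defines the *dual flip*, which takes $\theta'$ back to $\theta$.

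**Proposition 4.4.** *Flips and dual flips preserve composition length, the existence of a fault, and goodness. They preserve touches, and they change a staircase only by shifting its contents.*

*Proof.* Form a skew shape $\Theta$ from $\theta$ by completing each interior $i$-peak to a $2\times2$ square, and attaching a valley at each $i$-vacant end. Then $E_i^*\Theta=\theta$ and $E_i\Theta=\theta'$. By (3.2) we have added $s=d_i(\theta)$ nodes. This fixes $\epsilon_i$, increases $\epsilon_i^*$ by $s$ and increases $w_i$ by $2s$. So $d_i(\Theta)=0$, and Lemma 4.1 gives the statement about length.

To compare crossings, group the positions into pairs $(c-1,c)$ with $c\equiv i$, leaving the other positions unpaired. Extend each ribbon at an $i$-vacant end by one artificial value, namely $1$ on the right or $-1$ on the left. The values on each pair then belong to the chain
$$(-1,-1)\leqslant(-1,0)\leqslant(-1,1)\leqslant(0,1)\leqslant(1,1).$$
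So the difference of two extended ribbons never has opposite signs within a pair.

The artificial values create no sign changes. Indeed, a non-zero difference at an artificial position is accompanied by one of the same sign at its partner. If both positions are artificial for one ribbon or the other, then that pair is the whole overlap.

The flip exchanges the two values in every pair, and so produces the dual extension of $\theta'$. It therefore preserves the number of crossings for each pair of components and each shift. All end positions move by the same permutation, so touches are preserved too.

Next consider a row with at least two nodes, bounded by $x<x'$, and let $l=x'-x$. Its first node is a valley, so $x+1\not\equiv i$. The flip decreases $x'$ by one exactly when $x'\equiv i$. It moves $x$ only when $x\equiv i$, and then decreases it by one. So $l$ can increase only if $l\not\equiv0$, and can decrease only if $l\not\equiv1$. Thus $\lceil l/e\rceil$ is unchanged. The same applies to columns and to the dual flip. By Lemma 3.2(1), the number of straight crossings is preserved.

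Finally, a horizontal staircase with runner $\rho$ has valleys of residue $\rho+1$, so $i\ne\rho+1$. It is shifted by $-1$ if $i=\rho$, and is fixed otherwise. Vertical staircases and dual flips are symmetric. Since flips are invertible, the remaining assertions follow. ∎

## 5. The abacus and staircases

We represent a partition by its beta-set, a set of beads on $\mathbb Z$, so that adding a node of content $c$ moves a bead from $c-1$ to $c$. Hooks correspond to pairs consisting of a space and a later bead. The hooks in one row share a bead, and those in one column share a space.

Let $\varphi$ be the ring homomorphism from symmetric functions to characters which sends $h_k$ to the character of the row with contents $1,\dots,ke$.

**Lemma 5.1.** *The map $\varphi$ is injective.*

*Proof.* For a partition $\gamma$, let $W_\gamma$ be the concatenation of the words $1^{\gamma_j}2^{\gamma_j}\cdots e^{\gamma_j}$. In a shuffle of rows giving $W_\gamma$, each row contributes either nothing or one full period to each of these words. So the coefficient of $W_\gamma$ in $\varphi(h_\beta)$ is $\prod_j(\gamma_j!)^e$ times the number of $0$–$1$ matrices with row sums $\beta$ and column sums $\gamma$. These numbers form the transition matrix from elementary to monomial symmetric functions, which is invertible. ∎

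Fix $r$. For a partition $\alpha$ with at most $r$ parts, let $\lambda(\alpha)$ have beads at all negative integers and at $(\alpha_j+r-j)e$ for $1\leqslant j\leqslant r$. Then $\kappa=\lambda(\varnothing)$ is an $e$-core.

The Jacobi–Trudi formula with contents [LM1] expresses the character of a skew shape as the determinant of the characters of the rows running from its inner beads to its outer beads. In particular,
$$\operatorname{ch}S^{\lambda(\alpha)/\kappa}=\varphi(s_\alpha).\tag{5.1}$$
Similarly, a horizontal staircase with runner $0$ and row sizes $ec_1,\dots,ec_r$ has character $\varphi(s_C)$, where $C$ is the ribbon with row sizes $c_1,\dots,c_r$.

Any $e$-core can be built from $\varnothing$ by repeatedly adding all addable nodes of one residue. So if a partition $\lambda$ contains an $e$-core $\kappa$, then $\lambda/\kappa$ is obtained from $\lambda$ by a sequence of operations $E_i^*$. The sequence, and the number of nodes removed at each step, depend only on $\kappa$.

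**Proposition 5.2.**

1. *Two horizontal staircases with the same runner give a reducible module.*
2. *A single staircase gives an irreducible module if and only if it is admissible.*
3. *An admissible horizontal staircase and an admissible vertical staircase with different runners give an irreducible module.*

*Proof.* By (5.1), each $\varphi(s_\alpha)$ is the character of a non-zero module. A product of two Schur functions of positive degree contains at least two Schur functions. This proves (1).

For (2), assume the staircase is horizontal with runner $0$. If it gives an irreducible module, then $s_C$ is a single Schur function. By [vW], this forces $C$ to be a partition shape or the rotation of one. So $C$ is a hook or a rotated hook, and in either case $s_C=s_\alpha$ with $\alpha=(k,1^{r-1})$.

The first column of $\lambda(\alpha)$ has hook lengths $e,2e,\dots,(r-1)e$ and $(k+r-1)e$. Every other hook of length divisible by $e$ is alone in its column, and every row contains a hook of length $1$. Hence $\lambda(\alpha)$ is a JM-partition exactly when the staircase is admissible. In that case Theorem 2.2 and Lemma 4.1 show that $\varphi(s_\alpha)$ is irreducible.

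Otherwise $S^{\lambda(\alpha)}$ is reducible. Its composition factors are labelled by $e$-regular partitions which dominate $\lambda(\alpha)$ and have the same core. Such partitions have at most $r$ rows, so they have the form $\lambda(\beta)$. By unitriangularity of the decomposition matrix, each composition factor is a non-zero integer combination of the classes $[S^{\lambda(\beta)}]$.

The exact restriction functor which removes $\kappa$ sends these classes to a fixed positive multiple of the $\varphi(s_\beta)$. These are linearly independent by Lemma 5.1. So the functor kills no composition factor, and $\varphi(s_\alpha)$ is reducible.

For (3), translate so that the vertical staircase ends at $b$ and the horizontal one starts at $a$, where $0<a-b<e$. Reversing the order of the rows or columns of an admissible staircase does not change its character. So we may take the shape to be $\lambda/\kappa$, where the beta-sets are as follows.

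- Above $b$, the beads of $\kappa$ are $a+je$ for $0\leqslant j<r$. Those of $\lambda$ are $a+je$ for $1\leqslant j<r$ and for $j=k+r-1$.
- At or below $b$, the spaces of $\kappa$ are $b-je$ for $0\leqslant j<s$. Those of $\lambda$ are $b-je$ for $1\leqslant j<s$ and for $j=l+s-1$.

Here $(k,r)$ and $(l,s)$ are the parameters of the two staircases. Then $\kappa$ is an $e$-core.

Every hook of $\lambda$ of length divisible by $e$ lies on the runner of $a$ or the runner of $b$. In the first case its column is as in the proof of (2), so has constant label. In the second case the same is true of its row. Thus $\lambda$ is a JM-partition, and Lemma 4.1 completes the proof. ∎

## 6. Proof of the main theorem: the 'only if' part

By Proposition 5.2(2), it remains to show that a shape with a fault gives a reducible module.

### 6.1 Notation and assumptions

> **Throughout this section**, $\theta$ is a thin shape with as few nodes as possible such that $\theta$ has a fault and $S^\theta$ is irreducible.

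Minimality has the following consequences.

- The shape $\theta$ has at most two components. If it has two, neither has a fault by itself.
- If $E_i$ or $E_i^*$ removes at least one node, then the resulting shape has no fault.
- No flip or dual flip decreases the size of $\theta$. One which preserves the size gives another minimal counterexample.

Also, no component is a single node. For suppose $\theta$ consists of a node of residue $i$ and a ribbon $v$. A fault between them is an interior $i$-corner or an $i$-vacant end of $v$. So $d_i(v)>0$, which contradicts Theorem 2.1(2).

### 6.2 First case

**Proposition 6.1.** *No fault of $\theta$ is a touch.*

*Proof.* Suppose $u$ ends at $x$ and $v$ starts at a position congruent to $x$, and that this touch is a fault. We allow $u=v$. Let $A$ be the last node of $u$ and $B$ the first node of $v$.

Removing any non-empty set of corners other than $A$ and $B$ leaves a touch between distinct components. So whenever there is an $i$-peak, one of $A,B$ is an $i$-peak, and likewise for valleys. Thus one of $A,B$ is a peak and the other is a valley. By symmetry we assume $A$ is the peak. Then all peaks have residue $x$ and all valleys have residue $x+1$. In particular, we can flip at $x$.

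Suppose $u=v$. The flip preserves size. It gives a minimal counterexample which touches itself and whose first node is a valley of residue $x$. By the previous paragraph, all its peaks have residue $x-1$.

Each maximal string of $1$s in $u$ starts at a position $c\equiv x$. If $u(c+1)=1$, then the flip has a peak at $c+1$, which is impossible since $e\geqslant3$. So $u$ takes the value $1$ only at positions congruent to $x$. Then $u$ is a staircase, a contradiction.

Suppose $u\ne v$. If the first node of $u$ is a peak, the flip deletes two nodes of $u$ and adds at most one to $v$, contrary to minimality. So this node is a valley. Symmetrically, the last node of $v$ is a peak. Both sizes are therefore divisible by $e$. Since $u$ and $v$ have no faults of their own and begin with valleys, they are horizontal staircases with runner $x$. This contradicts Proposition 5.2(1). ∎

### 6.3 Second case

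**Proposition 6.2.** *Every clash in $\theta$ consists of the two ends of one run.*

*Proof.* Suppose an $i$-peak $P$ and an $i$-valley $V$ clash but are not the ends of one run.

First assume that one of them is an end node. By symmetry, $P$ is the last node of a component $u$. Let $V'$ be the first node of the row containing $P$, and let $j$ be its residue. Then $V\ne V'$, and $V$ is not a last node.

- Suppose $j=i$. In $E_i^*\theta$, the remainder of this row touches the component which begins just after $V$. These are distinct components.
- Suppose $j\ne i$ and $V$ is interior. In $E_j^*\theta$ the node $V$ is still interior, and it clashes with $P$, which now lies in a different component.
- Suppose $j\ne i$ and $V$ is a first node. In $E_i\theta$, the component ending just before $P$ touches the component beginning with $V$. If this is not a fault, then these are the same component, and it is a horizontal staircase. But then its rows all begin with residue $i$, giving $j=i$.

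In each case we obtain a contradiction.

Now assume that $P$ and $V$ are both interior. If $j\ne i$, then after applying $E_j$ or $E_j^*$ one of them is still interior, so they still give a fault. Hence every corner of $\theta$ has residue $i$.

By symmetry, assume that the last node of some component is a peak. By the case just treated, the only valley which is not a last node is the first node of the row containing this peak. But the row of an interior peak begins with another such valley. This is a contradiction. ∎

### 6.4 Third case

**Proposition 6.3.** *There is a residue $i$ with $w_i(\theta)>0$.*

*Proof.* The integers $w_i(\theta)$ sum to zero, so suppose they all vanish. By (3.1), the first positions and the last positions of the components give the same multiset of residues. By Proposition 6.1, $\theta$ then consists of two staircases $u,v$ with different runners $\rho,\sigma$, and they cross.

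If $u$ is horizontal and $v$ is vertical, then $u\leqslant v$ at every common position, so they do not cross. We may therefore assume that both are horizontal.

As long as $\rho\ne\sigma+1$, we can flip at $\rho$. This shifts $u$ by $-1$ and fixes $v$. So we may assume $\rho=\sigma+1$. Now the last node of $u$ clashes with the first node of $v$, contradicting Proposition 6.2. ∎

### 6.5 Fourth case

Choose $i$ with $w_i(\theta)>0$. Then $\theta$ has both an $i$-peak and an $i$-valley, since otherwise a flip or dual flip would decrease its size.

Choose a component $u$ with $w_i(u)>0$. Its size is not divisible by $e$, and it has an end node of residue $i$. By symmetry, its last node is an $i$-peak $P$. Let $V'$ be the first node of the row containing $P$. If there is a second component, call it $v$ and call its last node $V$. By Proposition 6.2, every $i$-valley is $V'$ or $V$.

*There is no $i$-vacant end.* A component starting at a position congruent to $i$ would touch $u$. Suppose $v$ ends at a position congruent to $i-1$. Then $V'$ must be the $i$-valley. Since $u$ does not touch $v$, the first node of $u$ does not have residue $i$. So $V'$ is interior and $w_i(u)=1$. Now $w_i(v)\geqslant0$ forces the first node of $v$ to have residue $i$. That node clashes with $P$ or with $V'$, contradicting Proposition 6.2.

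By Proposition 6.1, $\theta$ has a crossing $(x,y)$ which is a fault. No node $c$ with $x<c\leqslant y$ is a peak of one of the crossing ribbons and a valley of the other. Indeed, if both were first nodes or both were last nodes, the difference would vanish at $x$ or at $y$. Otherwise they would clash and $(x,y)$ would equal $(c-1,c)$, contrary to Proposition 6.2.

Suppose some such $c$ is an $i$-valley of both ribbons. These valleys are $V'$ and $V$, so the crossing is between $u$ and $v$, and $y=c$. There is no $i$-peak of $u$ before $V'$, since it would clash with $V$. So Lemma 4.2 gives a crossing between distinct components of $E_i\theta$, a contradiction.

Therefore Lemma 4.2 applies to $E_i^*\theta$, and the resulting crossing is not a fault. This is possible only if $\theta=u$ and the new crossing is a non-straight self-crossing of a staircase. Now $V'$ is the only $i$-valley, and the part of $u$ after it is a single row. So the staircase is the part of $u$ before $V'$.

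The first node of this staircase has residue $i$. It is not a valley, so it is a peak, and it clashes with $V'$. By Proposition 6.2 the staircase is a single column. But a column has only straight self-crossings. This contradiction proves the 'only if' part of Theorem 3.1.

## 7. Proof of the main theorem: the 'if' part

### 7.1 Shortening a component

A *special hook* is a ribbon consisting of exactly two runs, each of size congruent to $1$. Its size is also congruent to $1$, so it gives an irreducible module by Theorem 2.2 and symmetry.

**Lemma 7.1.** *Suppose $\theta$ is good with at most two components, one of which is $u$. Using flips, dual flips and trims, we can reach a good shape in which some component is a single node, or $u$ is a staircase, or $u$ is a special hook.*

*Proof.* Suppose the first two outcomes cannot be reached. Choose a reachable shape in which $u$ is as small as possible. Its size is not divisible by $e$.

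Say that a run *blocks* the right end of $u$ if its size is congruent to $1$ and it contains the last node of a component, this node having the same residue as the last node of $u$. Define blocking of the left end using first nodes.

*Both ends are blocked.* By symmetry, suppose the last node $P$ of $u$ is an $i$-peak and the right end is not blocked. If there is no $i$-valley, then the flip at $i$ shortens $u$.

Otherwise, no $i$-valley clashes with $P$, since the resulting run would block. So the only $i$-valley is the last node of the other component. For the same reason, every $i$-peak is a last node. Both components end at positions congruent to $i$, so neither starts at such a position. Hence $d_i(\theta)=0$, and a trim shortens $u$.

*No run blocks both ends.* Such a run would be a whole component. Its ends would be a peak and a valley of the same residue $i$ as the end nodes of $u$. An interior $i$-corner or an $i$-vacant end would then give a fault. So $d_i(\theta)=0$, and again a trim shortens $u$.

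Blocking runs are long. By Lemma 3.2, one of them is the unique long row of $\theta$ and the other is the unique long column. By symmetry, assume that the column blocks the left end and the row blocks the right end. The peaks of these two runs are then end nodes.

Suppose $u$ has an interior peak $c$, of residue $j$. There is no $j$-valley, since it would clash with $c$, and $c$ is not an end of a long run. In particular, neither end node of $u$ has residue $j$.

We claim that $u$ has no $j$-vacant end. Suppose its last position is congruent to $c-1$. Translate the long row to end at position $c-1$. The row containing $c$ is not long, so its left bounding position $x$ satisfies $c-e\leqslant x<c-1$. Then $(x,c-1)$ is a crossing involving two different rows, and so is a fault. The left end is symmetric.

Thus the flip at $j$ keeps the positions of $u$ and decreases $\sum_x x\,u(x)$. Since $u$ is still minimal, its ends are still blocked by different runs. The long row still contains a last node, and the long column a first node. If their blocking roles were exchanged, both would be whole components, so $u$ would be a run blocking both of its own ends. Hence their roles are unchanged. Repeating the process, we may assume that $u$ has no interior peak.

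Now some end node of $u$ is a peak, say the last. It clashes with the first node of the blocking row, so that row belongs to $u$. It is not all of $u$, so the first node of $u$ is also a peak. By the same argument, the blocking column belongs to $u$. Hence $u$ is a special hook. ∎

### 7.2 Two components

**Proposition 7.2.** *If $\theta$ is good and has at most two components, then $S^\theta$ is irreducible.*

*Proof.* For one component, this follows from Lemma 7.1 and Proposition 5.2(2).

For two components, apply Lemma 7.1 to one of them. If it becomes a staircase, apply the lemma to the other; the first remains a staircase throughout. This leaves three cases.

*One component is a single node of residue $i$.* The other component $v$ gives an irreducible module. It has $d_i(v)=0$ by (3.2), since there is no fault. So Theorem 2.1(2) applies.

*Both components are staircases.* They have different runners. By Lemma 3.2(4), one is a horizontal staircase and the other a vertical one. So Proposition 5.2(3) applies.

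*One component $u$ is a special hook.* Its three corners have the same residue $i$, and by symmetry we assume that its interior corner $c$ is a valley. The other component $v$ has no long run.

Suppose $v$ has a node of residue $i$, and align it with $c$. We have $u=1$ on $c-e,\dots,c-1$, and $u=-1$ on $c,\dots,c+e-1$. Since $v$ has no long run, $u-v$ is positive somewhere in the first range and negative somewhere in the second. This gives a crossing, so $v$ has no node of residue $i$.

Since $v$ does not touch $u$, it has no node of residue $i\pm1$ either. Its nodes have distinct residues. So a flip or dual flip at the residue of its last node fixes $u$ and shortens $v$. Repeating this reduces us to the first case. ∎

### 7.3 The proof of Theorem 3.1

Let $\theta$ be any good shape. Call a component *rigid* if it has no self-touch and no self-crossing. Any other component is a staircase or has a long run, so is horizontal or vertical. By Lemma 3.2(4), there are at most two non-rigid components. Their union gives an irreducible module by Proposition 7.2.

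If $u$ is rigid, then two copies of $u$ form a good shape. So Proposition 7.2 shows that $S^u\circ S^u$ is irreducible. It also shows that $S^u\circ S^v$ is irreducible for every other component $v$. By Theorem 2.1(3), we can adjoin the rigid components one at a time without losing irreducibility. Together with Section 6, this proves Theorem 3.1. ∎

## 8. Ribbons without long rows or columns

For a ribbon whose size is not divisible by $e$, Theorem 3.1 shows that irreducibility depends only on $e$. When there is no long run, the answer is especially simple.

**Corollary 8.1.** *Suppose $u$ is a ribbon whose size is not divisible by $e$, and whose rows and columns have at most $e$ nodes. Then $S^u$ is irreducible if and only if $u$, or its rotation through $180^\circ$, is the rim of an $e$-core.*

*Proof.* There are no straight crossings, so $S^u$ is irreducible exactly when $u(x+m)-u(x)$ does not change sign for any positive multiple $m$ of $e$. Each such difference is a sum of differences with $m=e$, so only that case needs checking.

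Let the positions of $u$ be $a,\dots,b$. The partition with rim $u$ has beads below $a$, at $b$, and at the positions where $u=1$. It is an $e$-core exactly when $u(x+e)\leqslant u(x)$ for all $a\leqslant x\leqslant b-e$. Rotation gives the opposite inequality. ∎

## 9. Index of notation

| Notation | Meaning | Section |
|---|---|---|
| $\epsilon_i,\epsilon_i^*,w_i,d_i$ | invariants of a character | 2.1 |
| $S^\theta$ | the module labelled by a skew shape | 2.2 |
| $u(x)$ | the function encoding a ribbon | 3.1 |
| $E_i,E_i^*$ | removal of all $i$-peaks, all $i$-valleys | 4.1 |
| $\varphi$ | the map from symmetric functions to characters | 5 |
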